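\documentclass[letterpaper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\sd}{\mathbin{\triangle}}

\begin{document}

\title{Regular bipartite decompositions of pseudorandom graphs:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In 2024, Ferber, Frederickson, Mao, Yepremyan and Zhu showed that $\log_2 d+36$ regular bipartite spanning subgraphs suffice to decompose any $(n,d,\lambda)$-graph with $n$ even, $d$ large and $\lambda\le d/12$. We give a short proof of their theorem. It also improves both constants: $\lceil\log_2 d\rceil+3$ subgraphs suffice whenever $\lambda\le d/9$.
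\end{abstract}

\section{Introduction}

A \emph{decomposition} of a graph $G$ is a family of subgraphs whose edge sets partition $E(G)$. Decompositions into bipartite graphs are well understood. The least possible number of parts is $\lceil\log_2\chi(G)\rceil$, and it is attained by reading off the binary digits of a proper coloring \cite{HHM}. The problem is harder when the parts must also be regular and spanning. For complete graphs it was solved by Kotzig \cite{Kotzig}, who showed that the minimum for $K_n$ is $\lceil\log_2 n\rceil$ when $n$ is even.

It is natural to ask the same question for pseudorandom graphs. An \emph{$(n,d,\lambda)$-graph} is an $n$-vertex $d$-regular graph whose adjacency eigenvalues $d=\lambda_1\ge\dots\ge\lambda_n$ satisfy $|\lambda_i|\le\lambda$ for all $i\ge2$. Ferber and Jain \cite{FJ} proved that such a graph has a \emph{$1$-factorization}, that is, a decomposition into perfect matchings, if $n$ is even, $\lambda\le d^{1-\varepsilon}$, and $d$ is large in terms of $\varepsilon>0$. Ferber, Frederickson, Mao, Yepremyan and Zhu \cite{FFMYZ} strengthened this to the following analogue of Kotzig's theorem.

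\begin{theorem}[Theorem 1.3 in \cite{FFMYZ}]\label{thm:old}
If $d$ exceeds an absolute constant, $n$ is even and $\lambda\le d/12$, then every $(n,d,\lambda)$-graph has a decomposition into at most $\log_2 d+36$ regular bipartite spanning subgraphs.
\end{theorem}

We know of no proof of Theorem~\ref{thm:old} besides the original one. Here we give a simpler proof, which yields the following stronger statement.

\begin{theorem}\label{thm:main}
There is an absolute constant $d_0$ such that every $(n,d,\lambda)$-graph with $n$ even, $d\ge d_0$ and $\lambda\le d/9$ has a decomposition into $\lceil\log_2 d\rceil+3$ regular bipartite spanning subgraphs.
\end{theorem}

For odd $d$, the $(d+1,d,1)$-graph $K_{d+1}$ requires $\lceil\log_2(d+1)\rceil$ bipartite subgraphs, so the additive constant cannot be lowered by more than three. Regular bipartite graphs have $1$-factorizations, so we also obtain a small extension of \cite[Corollary 1.4]{FFMYZ}.

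\begin{corollary}
Every $(n,d,\lambda)$-graph with $n$ even, $d\ge d_0$ and $\lambda\le d/9$ has a $1$-factorization.
\end{corollary}

The rest of this section fixes notation and compares our argument with that of \cite{FFMYZ}. Section~\ref{sec:prelim} states the four classical results that we use without proof. In Section~\ref{sec:cuts} we cover a regular graph by well-behaved balanced cuts, and in Section~\ref{sec:reg} we give a minimum degree condition for finding a subgraph with prescribed degrees. Theorem~\ref{thm:main} is deduced in Section~\ref{sec:proof}.

\subsection{Notation}

Graphs are finite and simple. We write $V=V(G)$ and identify spanning subgraphs of $G$ with their edge sets. For a graph $H$, we denote by $N_H(v)$ the neighborhood of $v$, by $\delta(H)$ the minimum degree, and by $e_H(S,T)$ the number of edges between disjoint sets $S$ and $T$. For $X\subseteq V$, the \emph{cut} $\partial X$ consists of the edges of $G$ with exactly one end in $X$. Cuts respect symmetric differences:
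\[
\partial(X\sd Y)=\partial X\sd\partial Y.
\]
For a function $f$ on vertices, $f(S)$ stands for $\sum_{v\in S}f(v)$. The expression $a=b\pm c$ means $|a-b|\le c$. Asymptotic notation refers to $d\to\infty$ and is uniform in everything else, including $n$.

\subsection{Proof outline}

Our general plan is that of \cite{FFMYZ}. We split $G$ into almost regular bipartite graphs, and then make each of them regular with a few edges from a reserved subgraph, the absorber. More precisely, we cover $G$ by balanced cuts $C_1,\dots,C_k$, and let $F_j$ consist of the edges first covered by $C_j$. Each cut must contain many absorber edges at every vertex. Two changes remove most of the work.

The first change is that we stop taking successive random bisections early, when the uncovered graph has degree about $d^{3/4}$. Up to that point a fixed additive error of $d^{2/3}$ per step is harmless. We then color the uncovered graph greedily and cover it by the cuts given by the binary digits of the colors. These cuts may be unbalanced and may miss the absorber at some vertices. We repair all of them at once by taking their symmetric differences with a single random bisection, using the familiar fact that a fixed bit plus a uniform bit is uniform. This costs one extra cut. It replaces the two applications of the asymmetric Local Lemma in \cite[Lemmas 3.3 and 3.4]{FFMYZ}, and the tracking of relative errors down to constant degree in \cite[Section 5]{FFMYZ}.

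The second change is that our absorber is the union $C_1\cup C_2$ of two cuts, whereas in \cite{FFMYZ} it is the single cut $C_1$. The graph $C_1\cap C_j$ is disconnected, and for this reason each piece in \cite{FFMYZ} must have equally many edges on the two sides of $C_1$. That is arranged using Vizing's theorem and a refinement of partitions \cite[Section 4.1]{FFMYZ}. In contrast, $(C_1\cup C_2)\cap C_j$ is a spanning expander for $j\ge3$, and it regularizes $F_j$ with no condition on edge counts. Afterwards we are left with a regular subgraph of $C_1\cup C_2$, which we split in two by the four-part construction of \cite[Lemma 4.6]{FFMYZ}. Only here are equal edge counts needed, and here they follow from regularity, by a double count also used in \cite{FJ,FFMYZ}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Probabilistic tools}

Both of the following can be found in \cite{AS}.

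\begin{theorem}[Chernoff's bound]\label{thm:chernoff}
If $W$ is the number of heads in $m\ge1$ independent tosses of a fair coin, then $\mathbb P(|W-m/2|>x)\le 2\exp(-2x^2/m)$ for all $x>0$.
\end{theorem}

\begin{lemma}[Lov\'asz Local Lemma]\label{lem:lll}
Consider finitely many events, each determined by some members of a family of independent random variables. Suppose that each event has probability at most $p$ and shares variables with at most $D$ other events. If $ep(D+1)\le1$, then with positive probability none of the events occurs.
\end{lemma}

\subsection{Tools in graph theory}

The eigenvalues enter only through the upper bound in the expander mixing lemma (see \cite{HLW}).

\begin{lemma}[Expander mixing lemma]\label{lem:mixing}
Disjoint vertex sets $S,T$ in an $(n,d,\lambda)$-graph $G$ satisfy
\[
e_G(S,T)\le \frac dn|S||T|+\lambda\sqrt{|S||T|}.
\]
\end{lemma}

An \emph{$f$-factor} of $H$ is a spanning subgraph in which each vertex $v$ has degree $f(v)$. The following criterion of Ore \cite{Ore} is a special case of the max-flow min-cut theorem.

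\begin{theorem}[Ore's theorem]\label{thm:ore}
Let $H$ be bipartite with parts $P,Q$, and let $f:V(H)\to\mathbb Z_{\ge0}$ satisfy $f(P)=f(Q)$. An $f$-factor of $H$ exists if and only if
\begin{equation}\label{eq:ore}
e_H(S,Q\setminus T)\ge f(S)-f(T)
\end{equation}
for all $S\subseteq P$ and $T\subseteq Q$.
\end{theorem}

\section{Almost regular decomposition via shifted cuts}\label{sec:cuts}

In this section $d$ is sufficiently large and $G$ is any $d$-regular graph on an even number $n$ of vertices. Fix an arbitrary partition of $V$ into $n/2$ sets of size two, which we call \emph{pairs}.

\begin{definition}
A \emph{transversal} is a set $X\subseteq V$ containing exactly one vertex of each pair. It \emph{halves} a spanning subgraph $H\subseteq G$ if
\[
\deg_{H\cap\partial X}(v)=\tfrac12\deg_H(v)\pm d^{2/3}\qquad\text{for all }v\in V.
\]
The same estimate then holds for the degrees of $H\setminus\partial X$.
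\end{definition}

The next lemma is our only use of probability. Its proof is that of \cite[Lemma 3.1]{FFMYZ}, applied to several graphs at once. Pairing the vertices to keep a random cut balanced already appears in \cite{FJ}.

\begin{lemma}\label{lem:halve}
For any family $\mathcal H$ of at most $d$ spanning subgraphs of $G$, some transversal halves every member of $\mathcal H$.
\end{lemma}

\begin{proof}
Form $X$ by tossing an independent fair coin for each pair. Call $v$ \emph{bad} if $|N_H(v)\cap X|$ differs from $\frac12\deg_H(v)$ by more than $d^{2/3}$ for some $H\in\mathcal H$. Pairs inside $N_H(v)$ are split evenly, so the difference comes from the at most $d$ pairs with exactly one vertex in $N_H(v)$. By Theorem~\ref{thm:chernoff} and a union bound, $v$ is bad with probability at most $2d\exp(-2d^{1/3})$.

Whether $v$ is bad depends only on the coins of the at most $d$ pairs meeting $N_G(v)$, and each pair meets $N_G(u)$ for at most $2d$ vertices $u$. So Lemma~\ref{lem:lll} applies with $D=2d^2$, and gives a transversal $X$ with no bad vertex. It halves each $H\in\mathcal H$, because the neighborhood of $v$ in $H\cap\partial X$ is either $N_H(v)\cap X$ or $N_H(v)\setminus X$.
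\end{proof}

\begin{lemma}\label{lem:cover}
Let $k:=\lceil\log_2 d\rceil+3$. There are transversals $X_1,\dots,X_k$ whose cuts $C_j:=\partial X_j$ cover $E(G)$ and have the following properties. With $F_j:=C_j\setminus\bigcup_{i<j}C_i$ and $B:=C_1\cup C_2$, every vertex $v$ satisfies
\begin{enumerate}[label=\textup{(C\arabic*)}]
\item\label{C1} $\deg_{F_j}(v)=d/2^j+O(d^{3/4})$ for $1\le j\le k$;
\item\label{C2} $\deg_{C_1\cap C_2}(v)=d/4+O(d^{2/3})$;
\item\label{C3} $\deg_{B\cap C_j}(v)=3d/8+O(d^{2/3})$ for $3\le j\le k$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $s:=\lfloor\frac14\log_2 d\rfloor$, so that $d^{3/4}\le d/2^s<2d^{3/4}$, and let $G_0:=G$. For $j=1,\dots,s$, use Lemma~\ref{lem:halve} to choose a transversal $X_j$ that halves $G_{j-1}$, and that also halves $C_1$ if $j=2$ and $B$ if $j\ge3$. Then set $G_j:=G_{j-1}\setminus C_j$. By induction, all degrees in $G_j$ and in $F_j=G_{j-1}\cap C_j$ are $d/2^j\pm2d^{2/3}$. In particular, $C_1=F_1$ has degrees $d/2\pm2d^{2/3}$ and $B=G\setminus G_2$ has degrees $3d/4\pm2d^{2/3}$. This gives \ref{C2}, as well as \ref{C1} and \ref{C3} for $j\le s$. For $j>s$, property \ref{C1} holds however we continue, since $F_j\subseteq G_s$, and both $d/2^j$ and the degrees of $G_s$ are $O(d^{3/4})$.

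It remains to cover $G_s$ by the cuts of $k-s$ transversals satisfying \ref{C3}. Let $t:=k-s-1$. No edge of $G_s$ lies inside a pair, as such edges belong to $C_1$. The number of edges of $G_s$ meeting any one pair is at most
\[
2\left(d/2^s+2d^{2/3}\right)<4d/2^s\le2^t.
\]
We can therefore color the pairs greedily with strings in $\{0,1\}^t$ so that pairs joined by an edge of $G_s$ get different colors. For $1\le i\le t$, let $D_i$ be the union of the pairs whose color has $i$th digit $1$, and let $D_0:=\emptyset$. By Lemma~\ref{lem:halve}, some transversal $Z$ halves all $2(t+1)$ graphs $B\cap\partial D_i$ and $B\setminus\partial D_i$. Define
\[
X_{s+1+i}:=Z\sd D_i\qquad(0\le i\le t).
\]
These sets are transversals, since each $D_i$ is a union of pairs. Every edge of $G_s$ lies in some $\partial D_i$, and hence in $C_{s+1}=\partial Z$ or in $C_{s+1+i}=\partial Z\sd\partial D_i$. Finally, $B\cap C_{s+1+i}$ is the disjoint union of $(B\cap\partial D_i)\setminus\partial Z$ and $(B\setminus\partial D_i)\cap\partial Z$. By the choice of $Z$, its degree at $v$ is $\frac12\deg_B(v)\pm2d^{2/3}$, which proves \ref{C3}.
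\end{proof}

\section{Regularization}\label{sec:reg}

As in \cite[Lemma 4.5]{FFMYZ}, we verify Ore's condition with the mixing lemma. A symmetry in that condition lets us do so with a single estimate.

\begin{lemma}\label{lem:factor}
Let $H$ be a bipartite subgraph of an $(n,d,\lambda)$-graph $G$, with parts $P,Q$. Let $0<a\le b$, and let $f:V(H)\to[a,b]$ be integer-valued with $f(P)=f(Q)$. If
\begin{equation}\label{eq:degree}
\delta(H)\ge b+\sqrt{\frac ba}\left(\frac{d\,|V(H)|}{4n}+\lambda\right),
\end{equation}
then $H$ has an $f$-factor.
\end{lemma}

\begin{proof}
We check \eqref{eq:ore} for given $S\subseteq P$ and $T\subseteq Q$. Since $f(P)=f(Q)$, replacing $(P,Q,S,T)$ by $(Q,P,Q\setminus T,P\setminus S)$ changes neither side of \eqref{eq:ore}. So we may assume that $|S|+|T|\le|V(H)|/2$, which gives $\sqrt{|S||T|}\le|V(H)|/4$. We may also assume that $f(T)<f(S)$, since otherwise \eqref{eq:ore} is trivial. Then $a|T|\le b|S|$, which gives $\sqrt{|S||T|}\le\sqrt{b/a}\,|S|$. By Lemma~\ref{lem:mixing}, these two bounds and \eqref{eq:degree},
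\[
e_H(S,T)\le\left(\frac dn\sqrt{|S||T|}+\lambda\right)\sqrt{|S||T|}\le(\delta(H)-b)|S|.
\]
Hence $e_H(S,Q\setminus T)\ge\delta(H)|S|-e_H(S,T)\ge b|S|\ge f(S)$, and \eqref{eq:ore} follows.
\end{proof}

\section{Proof of the main result}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $G$ be an $(n,d,\lambda)$-graph with $n$ even, $d$ sufficiently large and $\lambda\le d/9$. Take $k$, $X_j$, $C_j$, $F_j$ and $B$ from Lemma~\ref{lem:cover}, so that $B,F_3,\dots,F_k$ decompose $G$. We will decompose $G$ into $k$ regular spanning subgraphs, one inside each of the bipartite graphs $C_j$.

\medskip\noindent\emph{Step 1: the cuts $C_3,\dots,C_k$.}
For $3\le j\le k$ and $v\in V$, let
\[
f_j(v):=\left\lceil d/2^j+d^{4/5}\right\rceil-\deg_{F_j}(v).
\]
By \ref{C1}, $f_j(v)=(1+o(1))d^{4/5}$. Also $f_j(X_j)=f_j(V\setminus X_j)$, because $|X_j|=n/2$ and each edge of $F_j$ has exactly one end in $X_j$. For $j=3,\dots,k$ in turn, we choose an $f_j$-factor $R_j$ of
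\[
H_j:=(B\cap C_j)\setminus\bigcup_{3\le i<j}R_i,
\]
viewed as a bipartite graph with parts $X_j$ and $V\setminus X_j$. To see that this is possible, note that the earlier factors use $O(d^{4/5}\log d)$ edges at each vertex, so $\delta(H_j)=(\frac38+o(1))d$ by \ref{C3}. Taking $a=\min f_j$ and $b=\max f_j$, the right-hand side of \eqref{eq:degree} is at most $(\frac14+\frac19+o(1))d$. As $\frac14+\frac19<\frac38$, Lemma~\ref{lem:factor} provides $R_j$. The graphs $F_j\cup R_j\subseteq C_j$ are edge-disjoint, and they are regular by the definition of $f_j$.

\medskip\noindent\emph{Step 2: the cuts $C_1$ and $C_2$.}
The unused edges form the graph $G':=B\setminus\bigcup_{j\ge3}R_j$. It is regular, since it arises from $G$ by removing edge-disjoint regular spanning subgraphs. Let $F:=G'\setminus C_1=F_2\setminus\bigcup_{j\ge3}R_j$. By \ref{C1} and \ref{C2},
\begin{equation}\label{eq:quarter}
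\text{all degrees in $F$ and in $G'\cap C_1\cap C_2$ are }d/4+O(d^{4/5}\log d).
\end{equation}
Write $X:=X_1$ and $Y:=V\setminus X_1$, and split these sets into
\[
X':=X\cap X_2,\qquad X'':=X\setminus X_2,\qquad Y':=Y\setminus X_2,\qquad Y'':=Y\cap X_2.
\]
The edges of $F$ join $X'$ to $X''$ or $Y'$ to $Y''$. The graph $G'\cap C_1\cap C_2$ is the union of a bipartite graph $H'$ with parts $X',Y'$ and a bipartite graph $H''$ with parts $X'',Y''$. Since $X_1$ and $X_2$ are transversals, the pairs match $X'$ with $Y'$ and $X''$ with $Y''$. Thus $|X'|=|Y'|$ and $|X''|=|Y''|$.

As $G'$ is regular and $|X|=|Y|$, it has the same number $m$ of edges inside $X$ as inside $Y$. These are exactly the edges of $F$, so $\deg_F$ sums to $m$ over each of $X',X'',Y',Y''$. By \eqref{eq:quarter}, the four sets all have size $(4+o(1))m/d$. They partition $V$, so each has size $(\frac14+o(1))n$. Moreover, the function
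\[
f(v):=\left\lceil d/4+d^{5/6}\right\rceil-\deg_F(v)=(1+o(1))d^{5/6}
\]
satisfies $f(X')=f(Y')$ and $f(X'')=f(Y'')$. For each of $H'$ and $H''$, the minimum degree is $(\frac14+o(1))d$, while the right-hand side of \eqref{eq:degree}, with $a=\min f$ and $b=\max f$, is at most $(\frac18+\frac19+o(1))d$. As $\frac18+\frac19<\frac14$, both graphs have $f$-factors by Lemma~\ref{lem:factor}. Let $R$ be the union of these two factors.

Now $F\cup R$ is a regular spanning subgraph of $C_2$, and consequently $G'\setminus(F\cup R)$ is a regular spanning subgraph of $C_1$. Together with the $k-2$ graphs from Step 1, they decompose $G$.
\end{proof}

\end{document}
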